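\documentclass[12pt, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{crit}{Splitting criterion}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ntt}[equation]{}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bX}{{\overline{X}}}
\newcommand{\pp}{\langle p\rangle}
\newcommand{\E}{\mathrm{E}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
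\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}

\title[Power operations and split Morava motives]{Power operations and split Morava motives of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sechin and Semenov proved that the second Morava $K$-theory recognizes when the Rost invariant of a simple group vanishes, and that the fourth recognizes when a group of type $\E_8$ splits in odd degree. We give a short proof of their theorem in its full form.

The proof rests on one criterion, valid for all types, primes and heights: for a group of inner type, the $K(n)$-motive of the variety of Borel subgroups is split if and only if all cycles modulo $p$ of codimension at most $\frac{p^n-1}{p-1}$ are rational. The criterion comes from applying a power operation to the multiplication map of the split group.
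\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article gives a simpler proof of the theorem of Sechin and Semenov on Morava motives and cohomological invariants of algebraic groups.

\begin{ntt}[Cohomological invariants and Morava motives]
Let $G$ be a simple group over a field of characteristic zero and let $X$ be its variety of Borel subgroups. For $G$ of inner type, the work of Panin \cite{Pa94} shows that the Tits algebras, which are invariants of degree $2$, are the only obstruction to splitting the $K^0$-motive of $X$.

Sechin and Semenov \cite[Theorem~9.1]{SS} found the next cases of this pattern. Once the Tits algebras vanish, the only obstruction to splitting the $K(2)^*$-motive is the Rost invariant, of degree $3$. For type $\E_8$ and the prime $2$, the $K(4)^*$-motive splits precisely when $G$ splits over an extension of odd degree. Their complete statement is Theorem~\ref{main} below.
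\end{ntt}

\begin{ntt}[Earlier work]
The proof in \cite{SS} goes through the Dynkin types one at a time. It uses generalized Rost motives and Yagita's computation of their Brown--Peterson cohomology, results of Orlov, Vishik and Voevodsky on the Milnor conjecture, and the classification of generically split varieties. It also needs the theorems of Chernousov and Garibaldi on the kernel of the Rost invariant, Semenov's invariant of degree $5$ for $\E_8$, and Landweber's filtration theorem.

Lavrenov and Petrov \cite{LP} extended the theorem to a classification of the $K(2)^*$-motives of the varieties $X$, taking the theorem itself as an input. For orthogonal groups, Lavrenov and Sechin \cite{LS} gave a method that reduces questions on Morava motives to quadratic forms of small dimension.
\end{ntt}

\begin{ntt}[Split motives and cycles of small codimension]
We replace all these tools by the following statement (Theorem~\ref{criterion}), whose proof does not use the classification of simple groups.

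\begin{crit}
Let $G$ be semisimple of inner type and let $n\ge1$. The $K(n)^*$-motive of $X$ is split iff all cycles modulo $p$ on $\bX$ are rational in codimensions $\le\frac{p^n-1}{p-1}$, iff they are rational in codimensions $\le p^n-1$.
\end{crit}

For $n=2$ the first bound is $p+1$, and a short computation in $K^0$ identifies the obstruction in this range with the Rost invariant. For $p=2$ and $n=4$ the bound is $15$, the largest degree of a generator of the Chow ring of $\E_8$ modulo $2$. For quadratic forms the criterion was already available by combining \cite[Section~6]{SS} with the description of the powers of the fundamental ideal by the $J$-invariant, for which see \cite[Proposition~2.7]{LSZ}.

Beyond standard facts on algebraic cobordism and flag varieties, we quote four results. The criterion uses the existence of Vishik's symmetric operation and Rost nilpotence. The applications use the Peyre--Merkurjev description of torsion in $\CH^2$ and two facts read from Kac's table of Chow rings of split groups.
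\end{ntt}

\begin{ntt}[Power operations and $H$-spaces]
The power operation is not additive, and the defect is a multiple of $\frac1p\big((\sum y_j)^p-\sum y_j^p\big)$. Applied to the $p$-fold multiplication of the split group, this defect turns a suitable generator of codimension greater than $\frac{p^n-1}{p-1}$ into another one of still greater codimension. Since the group has finite dimension, no such generator exists.

This type of argument goes back to Browder's infinite implications for finite $H$-spaces \cite{Br61}. Kane studied implications in topological Morava $K$-theory \cite{Ka86}, and Bousfield applied non-additive operations to the $K$-theory of $H$-spaces \cite{Bo96}. The power operation is due to tom Dieck and Quillen in topology (see \cite{Qu71}) and to Vishik in algebraic geometry \cite{Vi16}. The use of the Hopf algebra of the split group in the study of motives is taken from Petrov and Semenov \cite{PS}; it builds on the $J$-invariant of \cite{PSZ}. The lift of the invariant quadratic form to $K^0$ in Section~\ref{sec:inv} is a variant of the special cycle of Garibaldi and Zainoulline \cite{GZ}.
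\end{ntt}

\section{Definitions and notation}\label{sec:notation}

Throughout, $F$ is a field of characteristic $0$, $p$ is a prime, $G$ is a semisimple group over $F$, and $X$ is its variety of Borel subgroups. We write $\Ch^*=\CH^*\otimes\Fp$.

We fix a finite Galois extension $k/F$ that splits $G$ and put $\bX=X_k$. Then $\bX=G_0/B$, where $G_0$ is any split $k$-group isogenous to $G_k$ and $B$ is a Borel subgroup containing a split maximal torus $T$. A character $\chi\in T^*$ defines a line bundle $L_\chi$ on $\bX$. Products of $k$-varieties are taken over $k$.

Varieties over $k$ are also varieties over $F$, so for an oriented theory $A^*$ the restriction $\res\colon A^*(X)\to A^*(\bX)$ is a pullback. Elements of its image are called \emph{rational}. A subgroup of $A^*(\bX)$ is rational if all its elements are. A motive is \emph{split} if it is a finite sum of Tate motives.

By $\Omega^*$ we mean the algebraic cobordism of \cite{LM}. Its coefficient ring is the Lazard ring $\LL$, which lies in degrees $\le0$. A \emph{free theory} is a theory of the form $\Omega^*\otimes_\LL R$. Examples are $\CH^*$, $K^0$ and $K(0)^*=\CH^*\otimes\qq$. For $n\ge1$ a Morava $K$-theory $K(n)^*$ is a graded free theory with coefficients $\Zp[v_n^{\pm1}]$, $\deg v_n=1-p^n$, whose formal group law has height $n$ modulo $p$. Our results hold for every choice of such a law.

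\section{Oriented cohomology of the variety of Borel subgroups}

\begin{ntt}[Algebraic cobordism]\label{cob}
Let $Y$ be a smooth connected variety. By \cite{LM}, the group $\Omega^j(Y)$ is zero for $j>\dim Y$, the $\LL$-module $\Omega^*(Y)$ is generated by $1$ and $\Omega^{\ge1}(Y)$, and $\Omega^*(Y)\otimes_\LL\zz=\CH^*(Y)$. In particular,
\begin{equation}\label{kernel}
\ker\big(\Omega^i(Y)\twoheadrightarrow\Ch^i(Y)\big)\subset p\,\Omega^i(Y)+\LL\cdot\Omega^{\ge i+1}(Y).
\end{equation}

The variety $\bX$ is cellular. Hence, for a free theory $A^*$, the module $A^*(\bX)$ is free on the classes $z_w$ of resolutions of the Schubert varieties, the K\"unneth formula holds, and the intersection pairing is perfect.

The map $G_0\to G_0/B$ is a $T$-torsor followed by a tower of affine bundles. Localization and homotopy invariance, applied to $G_0$ and its powers, give the standard formulas
\begin{equation}\label{group}
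A^*(G_0)=A^*(\bX)/\big(c_1(L_\chi),\ \chi\in T^*\big),\qquad A^*(G_0^r)=A^*(G_0)^{\otimes r}.
\end{equation}
Thus $A^*(G_0)$ is a commutative Hopf algebra.
\end{ntt}

\begin{ntt}[Rost nilpotence]
By Gille and Vishik \cite[Corollary~4.5]{GV}, for a free theory $A^*$, an endomorphism of the $A^*$-motive of a projective homogeneous variety is nilpotent if it vanishes over a field extension. We recall the usual consequence.

\begin{lem}\label{split}
Let $A^*$ be a free theory. The $A^*$-motive of $X$ is split iff $A^*(\bX)$ is rational. In this case $\res$ is bijective.
\end{lem}
\begin{proof}
Restriction is bijective on a sum of Tate motives. Conversely, suppose that $\res$ is onto. Lift the basis $z_w$ and its dual basis to homogeneous elements $a_w,b_w\in A^*(X)$. The correspondences $a_w\times b_w$ are orthogonal projectors defining Tate motives. The projector $\Delta_X-\sum a_w\times b_w$ vanishes over $k$, so it is nilpotent and therefore zero.
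\end{proof}
\end{ntt}

\begin{ntt}[Galois action and Tits algebras]\label{galois}
The Galois group permutes the Schubert basis of $\CH^*(\bX)$ through its action on the Dynkin diagram. This permutation action is trivial iff $G$ is of inner type.

For $G$ of inner type there is an exact sequence $\Pic X\to\Pic\bX\to\Br(F)$, in which $\Pic\bX$ is the weight lattice and the last map sends a weight to the class of its Tits algebra \cite[Section~2]{MT}. So the line bundles given by the root lattice are always rational, and $\Pic\bX$ is rational iff all Tits algebras are split.

\begin{lem}\label{transfer}
Let $G$ be of inner type.
\begin{enumerate}
\item A class in $\Ch^*(\bX)$ that becomes rational over a finite extension $F'/F$ of degree prime to $p$ is rational.
\item $G$ splits over such an extension iff $\Ch^*(\bX)$ is rational.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $F'\subset k$. Since the Galois action is trivial, taking the norm from $F'$ to $F$ multiplies the class of a cycle on $\bX$ by $[F':F]$. This gives (1) and one half of (2). If the class of a point is rational modulo $p$, then $X$ has a closed point of degree prime to $p$. Over its residue field $G$ is quasi-split and of inner type, hence split.
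\end{proof}
\end{ntt}

\section{A power operation on the split group}\label{sec:power}

Fix $n\ge1$ and put
$$q=p^n-1,\qquad e=\frac{p^n-1}{p-1},\qquad \pp=\frac{p\cdot_\Omega t}{t}=p+\cdots\in\LL[[t]].$$
Fix also a formal group law of height $n$ over $\Fp$. The corresponding map $\LL\to\Fp$ sends $\pp$ to $ut^q+(\text{higher terms})$ with $u\ne0$. Put $h^*=\Omega^*\otimes_\LL\Fp$. The image of an element or a subset under the surjection $\Omega^*\to h^*$ is marked by the subscript $h$.

\begin{ntt}[The operation]
Write $\Omega'=\Omega^*[1/(p-1)!]$. The Steenrod operation of Quillen type is a natural ring homomorphism $\St\colon\Omega^*\to\Omega'[[t]][t^{-1}]$ such that
\begin{equation}\label{stchern}
\St(x)=x\prod_{j=1}^{p-1}(x+_\Omega j\cdot_\Omega t)\quad\text{for }x=c_1(L),\ L\text{ a line bundle}.
\end{equation}
It maps $\Omega^d$ to series of total degree $pd$, where $\deg t=1$ (see \cite[Section~4]{Vi16}).

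\begin{thm}[Vishik, {\cite[Theorem~7.1]{Vi16}}]
There is an operation $\Phi\colon\Omega^*\to\Omega'[t^{-1}]$, commuting with pullbacks of smooth quasi-projective $F$-varieties, such that
$$\widetilde P(x):=\St(x)+\pp\,\Phi(x)\ \in\ x^p+t\,\Omega'[[t]]\quad\text{for all }x.$$
\end{thm}

For $x\in\Omega^*(Y)$ let
$$P(x)=\sum_{i=0}^{q}P_i(x)\,t^i\ \in\ h^*(Y)[t]/(t^{q+1})$$
be the image of $\widetilde P(x)$. The operation $P$ commutes with pullbacks, and $P_0(x)=x_h^p$.

\begin{lem}\label{rules}
Let $Y$ be $\bX^r$ or $G_0^r$ with $r\ge0$. The following rules hold on $\Omega^*(Y)$.
\begin{enumerate}
\item $P(0)=0$, $P(1)=1$ and $P(xy)=P(x)P(y)$.
\item $P(\sum y_j)=\sum P(y_j)+ut^qf(y_1,\dots,y_N)_h$, where $f$ is the integral polynomial $\frac1p\big((\sum y_j)^p-\sum y_j^p\big)$.
\item If $x\in\Omega^d(Y)$, then $P_i(x)\in\Omega^{pd-i}(Y)_h$.
\end{enumerate}
In particular, $P$ is a ring homomorphism modulo $t^q$.
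\end{lem}
\begin{proof}
The pullback from $\bX^r$ to $G_0^r$ is onto, so we may take $Y=\bX^r$. Then $\Omega'(Y)$ has no $p$-torsion. Looking at the lowest coefficient of a Laurent series $g$, we see that
\begin{equation}\label{divide}
\pp\, g\in t\,\Omega'(Y)[[t]]\quad\Longrightarrow\quad g\in t\,\Omega'(Y)[[t]].
\end{equation}
For such $g$ the product $\pp g$ maps to zero in $h^*(Y)[t]/(t^{q+1})$.

Each of the power series
$$\widetilde P(0),\quad \widetilde P(1)-1,\quad \widetilde P(xy)-\widetilde P(x)\widetilde P(y),\quad \widetilde P\big(\textstyle\sum y_j\big)-\sum\widetilde P(y_j)-\pp f(y_1,\dots,y_N)$$
has zero constant term. Each has the form $\pp g$, because $\St$ is a ring homomorphism. This proves (1) and (2).

For (3), note that $\pp$ has total degree $0$, while $\St(x)$ and $x^p$ have total degree $pd$. So \eqref{divide} applies to every component $g$ of $\Phi(x)$ of total degree other than $pd$. As $g$ is a polynomial in $t^{-1}$, it is zero. Thus $\widetilde P(x)$ has total degree $pd$.
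\end{proof}
\end{ntt}

\begin{ntt}[Tangent vectors]
For $Y=G_0$ or $Y=\bX$ let $I\subset\Omega^*(Y)$ be the kernel of the restriction to the base point, and put $\mm=I_h$. Then $\Omega^*(Y)=\LL\oplus I$, $h^*(Y)=\Fp\oplus\mm$, and $\mm$ is nilpotent. By naturality $P_i(I)\subset\mm$ and $P_i(\LL)\subset\Fp$. We apply linear forms to polynomials in $t$ coefficientwise.

\begin{dfn}
A \emph{tangent vector} is a linear form $\xi\colon h^*(G_0)\to\Fp$ that vanishes on $1$ and on $\mm^2$. It is \emph{admissible} if $\xi(P(x))\equiv0\bmod t^q$ for all $x\in\Omega^*(G_0)$.
\end{dfn}

The next proposition is the key step.

\begin{prop}\label{implication}
An admissible tangent vector vanishes on $\Omega^d(G_0)_h$ for every $d>e$.
\end{prop}
\begin{proof}
Let $\xi$ be admissible, let $\mu\colon G_0^p\to G_0$ be the multiplication, and put $\xi'=\xi^{\otimes p}\circ\mu^*$. This is the $p$-th power of $\xi$ in the restricted Lie algebra of the group scheme $\Spec h^*(G_0)$, so it is again a tangent vector. We claim that
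\begin{equation}\label{key}
\xi'(P(x))=-u\,\xi(x_h)\,t^q\quad\text{for all }x\in I.
\end{equation}

We have $\Omega^*(G_0^p)=(\LL\oplus I)^{\otimes p}$, and $\mu$ is the identity on each factor $G_0$. Hence $\mu^*x=y_1+\dots+y_N$, where $y_j=\mathrm{pr}_j^*x$ for $j\le p$, and each remaining $y_j$ is a pure tensor with at least two factors in $I$. By naturality and Lemma~\ref{rules}(2),
$$\xi'(P(x))=\sum_j\xi^{\otimes p}(P(y_j))+ut^q\,\xi^{\otimes p}\big(f(y_1,\dots,y_N)_h\big).$$
For a pure tensor, Lemma~\ref{rules}(1) gives $\xi^{\otimes p}P(a_1\otimes\dots\otimes a_p)=\prod_i\xi(P(a_i))$. This is divisible by $t^{pq}$ and hence is zero. So the first sum vanishes.

The polynomial $f$ is homogeneous of degree $p$. Each of its monomials other than $y_1\cdots y_p$ is a pure tensor with a factor in $I^2$, and so is killed by $\xi^{\otimes p}$. The monomial $y_1\cdots y_p$ has coefficient $(p-1)!\equiv-1$ and value $\xi(x_h)^p=\xi(x_h)$. This proves \eqref{key}.

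Since $P$ is additive modulo $t^q$ and $\xi'$ kills $P(\LL)$, formula \eqref{key} shows that $\xi'$ is admissible.

We now use descending induction on $d$, for all admissible vectors at once. There is nothing to prove for $d>\dim G_0$. Let $d>e$ and $x\in\Omega^d(G_0)\subset I$. Then $P_q(x)\in\Omega^{pd-q}(G_0)_h$, and $d>e$ means exactly that $pd-q>d$. By induction $\xi'(P_q(x))=0$, so $\xi(x_h)=0$ by \eqref{key}.
\end{proof}

\begin{prop}\label{generation}
Let $S\subset\Omega^*(\bX)$ be a graded subring such that
\begin{enumerate}[\rm(i)]
\item $c_1(L_\chi)\in S$ for all $\chi\in T^*$;
\item $P_i(S)\subset S_h$ for $i<q$;
\item $S^i\to\Ch^i(\bX)$ is onto for $1\le i\le e$.
\end{enumerate}
Then $S_h=h^*(\bX)$.
\end{prop}
\begin{proof}
Suppose not. Since $\mm$ is nilpotent, we then have $S_h+\mm^2\ne h^*(\bX)$. Consider the decreasing chain of subspaces
$$V_j=S_h+\mm^2+\Omega^{\ge j}(\bX)_h,\qquad j\ge1.$$
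We have $V_1=h^*(\bX)$, and $V_j$ is a proper subspace for large $j$. Let $d$ be the largest index with $V_d=h^*(\bX)$. By (iii) and \eqref{kernel}, $V_i=V_{i+1}$ for $i\le e$. Thus $d>e$.

Choose a non-zero linear form $\xi$ on $h^*(\bX)$ that vanishes on $V_{d+1}$. It is non-zero on $\Omega^d(\bX)_h$. It kills $1$, $\mm^2$ and the classes $c_1(L_\chi)$, so by \eqref{group} it descends to a tangent vector. We show that this vector is admissible, which contradicts Proposition~\ref{implication}.

The map $\eta=\xi\circ P\colon\Omega^*(\bX)\to\Fp[t]/(t^q)$ is additive. It vanishes on $S$ by (ii), and on $I^2$ because $P$ is multiplicative and $\xi(\mm^2)=0$. It vanishes on $\Omega^j(\bX)$ for $j\ge d$ by Lemma~\ref{rules}(3), because $pj-i>pd-q>d$ for $i<q$.

Let $\mathfrak a=\ker(\LL\to\Fp)$. The equality $V_d=h^*(\bX)$ says that
$$\Omega^*(\bX)=S+I^2+\Omega^{\ge d}(\bX)+\mathfrak a\,\Omega^*(\bX).$$
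For $\lambda\in\mathfrak a$ we have $\eta(\lambda y)=P(\lambda)\eta(y)$, and $t$ divides $P(\lambda)$ since $P_0(\lambda)=\lambda_h^p=0$. Therefore the ideal $\mathfrak b\subset\Fp[t]/(t^q)$ generated by the values of $\eta$ satisfies $\mathfrak b\subset t\mathfrak b$, and $\eta=0$. As $\Omega^*(\bX)\to\Omega^*(G_0)$ is onto, $\xi$ is admissible.
\end{proof}

For $n=1$ this gives back a classical theorem of Pittie and Steinberg.

\begin{cor}\label{steinberg}
If $n=1$, the ring $h^*(\bX)$ is generated by first Chern classes of line bundles.
\end{cor}
\begin{proof}
Take $G_0$ simply connected, and let $S$ be generated by the classes $x=c_1(L_\chi)$. Condition (iii) holds because $e=1$ and $T^*=\Pic\bX$. By \eqref{stchern} and \eqref{divide} we have $\Phi(x)=0$, so each $P_i(x)$ is a polynomial in $x_h$. Since $P$ is a ring homomorphism modulo $t^q$, condition (ii) follows.
\end{proof}
\end{ntt}

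\section{$K(n)$-split varieties of Borel subgroups}

\begin{thm}\label{criterion}
Let $G$ be semisimple of inner type and let $n\ge1$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item the $K(n)^*$-motive of $X$ is split;
\item $\Ch^i(\bX)$ is rational for all $i\le p^n-1$;
\item $\Ch^i(\bX)$ is rational for all $i\le\frac{p^n-1}{p-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
We apply Section~\ref{sec:power} to $h^*=K(n)^*/(p,v_n-1)$. This theory is $\zz/q$-graded, with components $K(n)^i/p$. Each $K(n)^i(\bX)$ is a finitely generated $\Zp$-module. By Nakayama's lemma and Lemma~\ref{split}, condition (a) is therefore equivalent to the rationality of $h^*(\bX)$.

(a)$\Rightarrow$(b). Let $1\le i\le q$. Define a linear surjection $\pi\colon h^*(\bX)\to\Ch^i(\bX)$ by sending $z_w$ to its Schubert class if it has codimension $i$, and to zero otherwise.

Let $x=\sum\lambda_wz_w\in\Omega^j(\bX)$ with $j\ge1$. If $z_w$ has codimension $i$, then $\lambda_w\in\LL^{j-i}$. Its image in $\Fp$ vanishes unless $i-j$ is a non-negative multiple of $q$, that is, unless $j=i$. So $\pi(x_h)$ is the Chow class of $x$ if $j=i$, and is zero otherwise. Also $\pi(1)=0$. Since $h^*(X)$ is spanned by $1$ and $\Omega^{\ge1}(X)_h$, the map $\pi$ takes rational classes to rational classes.

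(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Take $G_0$ adjoint and $S=\res\,\Omega^*(X)$ in Proposition~\ref{generation}. Condition (i) holds by Section~\ref{galois}, condition (ii) holds because $P$ commutes with $\res$, and condition (iii) is (c).
\end{proof}

\begin{rem}
Condition (c) becomes weaker as $n$ decreases. For these varieties we thus also recover the result of \cite[Section~7]{SS} that splitting for $K(n)^*$ implies splitting for $K(m)^*$ when $1\le m\le n$.
\end{rem}

\section{Applications to cohomological invariants}\label{sec:inv}

From now on $G$ is simple.

\begin{ntt}[Chow rings of split groups]\label{kac}
Let $G_0$ be simply connected. We use two facts from Kac's computation of $\Ch^*(G_0)$ \cite[Theorem~3 and Table~II]{Kac}, reproduced in \cite[Section~4]{PSZ}.
\begin{enumerate}
\item If $\Ch^*(G_0)\ne\Fp$, then $\Ch^{p+1}(G_0)\ne0$.
\item For type $\E_8$ and $p=2$, the ring $\Ch^*(G_0)$ has generators of codimensions $3$, $5$, $9$ and $15$.
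\end{enumerate}
By \eqref{group}, the ring $\Ch^*(\bX)$ is generated by divisors together with homogeneous lifts of generators of $\Ch^*(G_0)$.
\end{ntt}

\begin{ntt}[The Rost invariant]\label{rost}
Let $G$ be of inner type with split Tits algebras. Up to isogeny it is the twist of the split simply connected group by a torsor, and the Rost invariant $r(G)\in H^3(F,\qq/\zz(2))$ of this torsor depends only on $G$. It generates the kernel of the restriction to $F(X)$, and Peyre and Merkurjev identified this kernel with the torsion of $\CH^2(X)$. Hence
\begin{equation}\label{peyre}
\operatorname{Tors}\CH^2(X)\simeq\langle r(G)\rangle;
\end{equation}
see \cite[Proposition~3.2]{GZ}.

If only the $p$-components of the Tits algebras are split, then these algebras split over an extension $F'/F$ of degree prime to $p$. The $p$-component of the Rost invariant of $G$ is then defined by transfer, and it vanishes iff the $p$-component of $r(G_{F'})$ does (see \cite[Section~2.3]{LP}).
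\end{ntt}

\begin{ntt}[A grading on $K^0\otimes\Zp$]\label{grading}
Let $A^*$ be the first Morava $K$-theory with $v_1=1$ and logarithm $\sum_i t^{p^i}/p^i$. It is $\zz/(p-1)$-graded. Let $\tau^jA^*(Y)$ be the $\Zp$-span of the image of $\Omega^{\ge j}(Y)$; this is the filtration by codimension of support \cite[Section~4.5]{LM}. Section~\ref{cob} gives a natural surjective ring homomorphism
$$\rho\colon\CH^*(Y)\otimes\Zp\to\gr^*_\tau A^*(Y),$$
which is bijective for $Y=\bX$. The group $\gr^j_\tau$ lies in degree $j$ modulo $p-1$. In particular,
\begin{equation}\label{jump}
\tau^3A^2(Y)=\tau^{p+1}A^2(Y).
\end{equation}

The Artin--Hasse exponential identifies $A^*$ with $K^0\otimes\Zp$, up to a twist of push-forwards by a Todd class with constant term $1$. Such a twist changes neither $\tau$ nor $\rho$. Therefore $\rho$ is bijective in codimension $2$ for every smooth $Y$, since for $K^0$ its inverse is $-c_2$ \cite[Example~15.3.6]{Fu}.
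\end{ntt}

\begin{prop}\label{rostcycles}
Let $G$ be simple of inner type with split Tits algebras. The $p$-component of $r(G)$ vanishes iff $\Ch^i(\bX)$ is rational for all $i\le p+1$.
\end{prop}
\begin{proof}
In this proof $\CH^*$ has coefficients in $\Zp$ and $G_0$ is simply connected. All line bundles on $\bX$ are rational. Let $R=\bigoplus R_j$ be the polynomial ring over $\Zp$ on the fundamental weights. First Chern classes define ring homomorphisms $R\to\CH^*(X)$ and $R\to A^*(X)$. We write the second one as $g\mapsto g^A$, so that $R_j^A\subset\tau^jA^j(X)$.

By Corollary~\ref{steinberg} and Nakayama's lemma, $R$ maps onto $A^*(\bX)$. By Lemma~\ref{split} we may then identify the graded rings $A^*(X)$ and $A^*(\bX)$, although their filtrations may differ. Since $R_0$ and $R_1$ inject into $\CH^*(\bX)$, for every $i$ we have
\begin{equation}\label{poly}
\tau^2A^i(X)=\tau^2A^i(\bX)=\sum_{j\ge2,\ \ j\equiv i\bmod (p-1)}R_j^A.
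\end{equation}

\textbf{Codimensions at most $p$.} For $2\le i\le p$ the smallest index $j$ in \eqref{poly} is $i$. So $R_i$ maps onto $\gr^i_\tau A^*$, both for $X$ and for $\bX$. It follows that $\CH^i(\bX)$ is rational for all $i\le p$, and that $R_2\to\CH^2(X)$ is onto. Put
$$N_X=\ker\big(R_2\to\CH^2(X)\big)\ \subset\ N=\ker\big(R_2\to\CH^2(\bX)\big).$$
The module $N$ consists of the quadratic forms invariant under the Weyl group, so $N\simeq\Zp$. The torsion of $\CH^2(X)$ is the kernel of $\res$, which is $N/N_X$. By \eqref{peyre}, the $p$-component of $r(G)$ vanishes iff $N_X=N$.

\textbf{Codimension $p+1$.} Let $g\in R_2$. By \eqref{jump} and the injectivity of $\rho$ in codimension $2$, we have $g^A\in\tau^{p+1}A^2(X)$ iff $g\in N_X$. The same holds for $\bX$ and $N$. Hence \eqref{poly} gives
\begin{align*}
\tau^{p+1}A^2(X)&=N_X^A+R^A_{p+1}+R^A_{2p}+\cdots,\\
\tau^{p+1}A^2(\bX)&=N^A+R^A_{p+1}+R^A_{2p}+\cdots.
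\end{align*}
Let $C$ be the cokernel of $R_{p+1}\to\CH^{p+1}(\bX)$. By the second line, $g\mapsto\rho^{-1}(g^A)$ induces a surjection $\delta\colon N\to C$. By the first line, the image of $\CH^{p+1}(X)$ in $C$ is $\delta(N_X)$. So if $N_X=N$, then $\Ch^{p+1}(\bX)$ is rational.

Conversely, suppose that $\Ch^{p+1}(\bX)$ is rational but $N_X\ne N$. Then $N_X\subset pN$, so $C=\delta(N_X)+pC=pC$ and $C=0$. Thus $\Ch^{p+1}(G_0)=0$. By Section~\ref{kac}(1), the ring $\Ch^*(\bX)$ is generated by divisors and hence is rational. By Lemma~\ref{transfer}(2), $G$ splits over an extension of degree prime to $p$. So the $p$-component of $r(G)$ vanishes, contrary to $N_X\ne N$.
\end{proof}

\begin{thm}[Sechin--Semenov]\label{main}
Let $G$ be a simple algebraic group over a field $F$ of characteristic $0$, with variety of Borel subgroups $X$, and let $p$ be a prime.
\begin{enumerate}
\item The $K(0)^*$-motive of $X$ is split iff $G$ is of inner type.
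\item \textup{(Panin)} For $G$ of inner type, the integral $K^0$-motive of $X$ is split iff every Tits algebra of $G$ is split.
\item Let $G$ be of inner type, and let its Tits algebras have split $p$-components. The $K(2)^*$-motive of $X$ is split iff the Rost invariant of $G$ has zero $p$-component.
\item For $p=2$ and $G$ of type $\E_8$, the following are equivalent: the $K(m)^*$-motive of $X$ is split for some $m\ge4$; it is split for all $m\ge4$; $G$ splits over an extension of $F$ of odd degree.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By transfer, the rational classes in $\CH^*(\bX)\otimes\qq$ are the Galois-invariant ones. Now apply Section~\ref{galois} and Lemma~\ref{split}.

(2) By Section~\ref{galois} and Lemma~\ref{split}, we must show that $K^0(\bX)$ is rational iff $\Pic\bX$ is. One direction follows by taking determinants. For the other, let $\Pic\bX$ be rational. The multiplicative formal group law has height $1$ at every prime. By Corollary~\ref{steinberg}, the finitely generated cokernel of $K^0(X)\to K^0(\bX)$ vanishes modulo every prime, so it is zero.

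(3) By Theorem~\ref{criterion}, the motive is split iff $\Ch^i(\bX)$ is rational for all $i\le p+1$. By Lemma~\ref{transfer}(1) and Section~\ref{rost}, both this condition and the condition on the Rost invariant can be checked over an extension of degree prime to $p$ that splits the Tits algebras. There they are equivalent by Proposition~\ref{rostcycles}.

(4) Groups of type $\E_8$ are of inner type. If $G$ splits in odd degree, then $\Ch^*(\bX)$ is rational by Lemma~\ref{transfer}(2), and the $K(m)^*$-motive is split for every $m\ge1$ by Theorem~\ref{criterion}.

If the $K(m)^*$-motive is split for some $m\ge4$, then Theorem~\ref{criterion} shows that $\Ch^i(\bX)$ is rational for $i\le15$. These groups generate the ring $\Ch^*(\bX)$ by Section~\ref{kac}(2). So $G$ splits in odd degree by Lemma~\ref{transfer}(2).
\end{proof}

\end{document}
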